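\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{\textbf{Poisson Hypothesis at a distance:\\ queuing networks of arbitrary topology.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study open single-class networks of FIFO servers with general service times, on an arbitrary graph and at any load below one. Under a bound on the lengths of the routes we prove that the stationary law of the queues at given nodes is close to their law in a subnetwork of bounded size, fed by independent Poisson flows. We also prove that this law is reached in a time independent of the size of the network. On graphs of bounded degree the error is exponentially small in the radius of the subnetwork. Infinite networks of this kind have no phase transitions. The proofs rest on an averaging property which holds for a network as a whole.
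\end{abstract}

\section{Introduction}

Kleinrock's Poisson Hypothesis \cite{K} is a recipe for finding the stationary queue at one node of a large network: cut the node out, and feed it by a Poisson flow of the correct rate. It comes with a second prediction, that the time the node needs to reach equilibrium does not grow with the network.

For non-exponential service times such statements are known in mean-field networks, where each node is fed by a huge number of others; see \cite{St}, \cite{RS1}, \cite{PRSV} for closed networks and \cite{RS2} for open ones. The proof in \cite{RS1} is based on the averaging relation
\begin{equation}
b(t)=\int_{0}^{\infty}\lambda(t-s)\,q_{\lambda,t}(s)\,ds \label{av}
\end{equation}
between the input rate $\lambda$ and the output rate $b$ of the $M(t)/GI/1$ queue, in which $q_{\lambda,t}$ is a probability density. Rybko, Shlosman and Vladimirov \cite{RSV1} derived (\ref{av}) from the ergodic theorem and extended it to dependent service times. The relation concerns one server with Poisson input. So it applies only after the limit of infinite connectivity has made all the flows Poissonian.

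In a network of finite connectivity, such as a lattice or a sparse random graph, the flows are neither Poissonian nor independent. A finite underloaded network is ergodic \cite{BF}, \cite{MD}, but this fact gives no control uniform in the size. It does not exclude that a queue feels the remote parts of the network, or that an infinite network has several stationary regimes. Such questions go back to Dobrushin, see the survey \cite{KPS}. For exponential service times one has the product form, and infinite networks were treated in \cite{KKR}. For reflected Brownian motions, which model networks in heavy traffic, local convergence free of dimension was obtained in \cite{BB}. With several classes of customers the relaxation holds in mean-field networks at low load \cite{RSV3}, \cite{RSV4}, and can fail at high load \cite{RSV2}. We know of no published result which covers general service times, finite connectivity and all loads together.

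We show here that in single-class networks both predictions survive on every graph, provided the cut is made \textit{at a distance}. One has to keep, together with the node $x$, the boundedly many nodes whose customers have a noticeable chance to visit $x$. All the flows entering this set can be replaced by independent Poisson flows.

The tool is a version of (\ref{av}) for a whole network. Let $G(y,x)$ be the mean number of visits to $x$ of a customer starting at $y$. Let $Q_{y}(t)$ be the queue at $y$, and let
\[
U_{x}(t)=\sum_{y}Q_{y}(t)\,G(y,x)
\]
be the number of services which the customers now present are expected to require from $x$. Add to the input one customer, who comes to $y$ at time $u\leq t$, and denote by $R_{y}(u)$ the resulting change of $\E U_{x}(t)$. Then, whatever the other arrivals are,
\begin{equation}
0\leq R_{y}(u)\leq G(y,x),\qquad R_{y}(u)\text{ is non-decreasing in }u. \label{R}
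\end{equation}
So a customer present at time $0$ matters less than one who comes at a random moment of $[0,t]$, and the latter is lost in the fluctuations of the Poisson input. This is why the initial state is forgotten. The bound by $G(y,x)$ is why remote nodes do not matter.

\section{The main result}

\subsection{Notation}

A network $\cN$ has a finite set $V$ of nodes, each with one FIFO server. Customers come from outside to the node $x$ in a Poisson flow of rate $a_{x}\geq0$. The service times at $x$ are copies of a random variable $\eta_{x}>0$ with mean $m_{x}$. After the service at $x$ a customer goes to $y$ with probability $p_{xy}$, and leaves the network with the remaining probability. All these random elements are independent. We put
\[
P=(p_{xy}),\quad G=\sum_{n\geq0}P^{n},\quad\lambda_{x}=\sum_{y}a_{y}G(y,x),\quad w_{x}=\sum_{y}G(y,x).
\]
Thus $\lambda_{x}$ is the rate of the total flow through $x$. For $S\subset V$ we write $g_{S}(y)=\sum_{x\in S}G(y,x)$.

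The \textit{state} of the network consists of the queue lengths $Q_{x}$, which include the customers in service, and of the residual service times $r_{x}$, with $r_{x}=0$ at empty nodes. We denote by $\Vert\cdot\Vert_{S}$ the total variation distance between the laws of the queue lengths at the nodes of $S$. Inside this norm a random vector stands for its law.

\subsection{Admissible networks}

Fix two constants, $K\geq2$ and $q>2$. We call $\cN$ \textit{admissible} if for all $x$
\begin{equation}
\lambda_{x}m_{x}\leq1-\frac{1}{K},\qquad\lambda_{x}\geq\frac{1}{K},\qquad m_{x}\geq\frac{1}{K},\qquad\E\eta_{x}^{q}\leq K, \label{A1}
\end{equation}
and
\begin{equation}
w_{x}\leq K. \label{A2}
\end{equation}
Since $K$ is arbitrary, the load can be as close to one as we wish. The service times need not have densities; they may be constant.

The condition (\ref{A2}) says that the routes leading to $x$ are not too long. Given (\ref{A1}), it holds with a larger constant if the rates $a_{x}$ are bounded from below, or if the routes have bounded length. For translation-invariant routing on a lattice, $w_{x}$ is just the mean length of a route. Note that $\lambda_{x}$, $m_{x}$, $G(y,x)$ and $\sum_{y}p_{yx}$ do not exceed $K$. Also $wP=w-1\leq(1-1/K)w$, whence
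\begin{equation}
\sum_{y}\sum_{j\geq n}P^{j}(y,x)=(wP^{n})_{x}\leq Ke^{-n/K}. \label{tail}
\end{equation}

We fix $p\in(1,2]$ with $2p<q$. The letter $C$ will denote constants which depend only on $K$ and $q$. A random state, independent of the future arrivals, services and routing, is called $L$\textit{-bounded} if $\Vert1+Q_{x}+r_{x}\Vert_{L^{p}}\leq L$ for all $x$. The nodes may depend on each other in any way.

It is known that a finite network with all $\lambda_{x}m_{x}<1$ has a unique stationary state $\pi$, to which it converges in total variation \cite{BF}, \cite{MD}. The following a priori estimate is proven in Sect.~\ref{mom}.

\begin{lemma}
\label{moment} Let an admissible network start from an $L$-bounded state. Then for all $t$ and $x$ we have $\Vert U_{x}(t)\Vert_{L^{p}}\leq CL$, and the state at time $t$ is $CL$-bounded. In particular, $\pi$ is $C$-bounded.
\end{lemma}

\subsection{Cutting out a subnetwork}

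For $\Lambda\subset V$ let $\cN_{\Lambda}$ be the network on $\Lambda$ with the same service times, the routing $P|_{\Lambda\times\Lambda}$ and the Poisson inputs
\[
a_{x}^{\Lambda}=a_{x}+\sum_{y\notin\Lambda}\lambda_{y}p_{yx}.
\]
It has the same rates $\lambda_{x}$ and a smaller matrix $G$, so it is admissible if $\cN$ is. We denote its stationary state by $\pi^{\Lambda}$. Kleinrock's recipe is the case $\Lambda=\{x\}$.

\subsection{The Theorems}

\begin{theorem}
\label{T1} For all $\varepsilon>0$ and $n\geq1$ there exists $\delta\in(0,1]$, depending only on $\varepsilon,n,K,q$, with the following property. Let $\cN$ be admissible, let $|S|\leq n$, and let $\Lambda$ contain all the nodes $y$ with $g_{S}(y)\geq\delta$. Then
\[
\Vert\pi-\pi^{\Lambda}\Vert_{S}\leq\varepsilon.
\]
\end{theorem}

By (\ref{A2}) there are at most $Kn/\delta$ such nodes, however large $V$ is.

\begin{theorem}
\label{T2} There are functions $\varepsilon_{L}(t)$, depending only on $L,K,q$ and tending to zero as $t\rightarrow\infty$, such that for every admissible network and every $L$-bounded initial state
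\[
\Vert Q(t)-\pi\Vert_{S}\leq|S|\,\varepsilon_{L}(t).
\]
\end{theorem}

In this generality our proofs give no rates. For bounded degree they do.

\begin{theorem}
\label{T3} Suppose in addition that for every $x$ there are at most $\Delta$ nodes $y$ with $p_{yx}>0$. Then for some $C_{1},\gamma>0$, depending only on $\Delta,K,q$, one can take $\varepsilon_{L}(t)=C_{1}L^{p}t^{-\gamma}$. If $\Lambda$ contains all the nodes from which $S$ can be reached in at most $n$ steps, then
\[
\Vert\pi-\pi^{\Lambda}\Vert_{S}\leq C_{1}|S|\,e^{-\gamma n}.
\]
\end{theorem}

Let now $V$ be countable. We take finite sets $\Lambda_{k}\uparrow V$, and define the dynamics as the limit of the systems in which only the nodes of $\Lambda_{k}$ work.

\begin{theorem}
\label{T4} For a countable network satisfying (\ref{A1}) and (\ref{A2}) this limit exists. The laws of the queue lengths under $\pi^{\Lambda_{k}}$ converge to a law $\pi$, and the estimate of Theorem \ref{T2} holds. In particular, all $L$-bounded initial states, with any $L$, lead to the same limit.
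\end{theorem}

By Lemma \ref{moment} all these approximations hold also for the mean queue lengths. Three special cases show what they mean.

\begin{itemize}
\item If all $p_{yz}$ are small, then by (\ref{tail}) the function $g_{S}$ is small outside $S$. One can take $\Lambda=S$, and Theorem \ref{T1} turns into the classical Poisson Hypothesis.

\item If the degrees are bounded and $S$ consists of two distant nodes, then $\cN_{\Lambda}$ splits into two independent networks. So the stationary correlations decay exponentially with the distance.

\item If the arcs inside $\Lambda$ form a tree directed towards $x$, then $\pi^{\Lambda}$ is obtained by recursion from the leaves: merge independent flows, pass the result through a server, and thin it. So on locally tree-like graphs the node-by-node decomposition, of which \cite{W} is a two-moment version, is asymptotically exact.
\end{itemize}

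\section{Proof of the Theorems}

\subsection{The averaging property of a network}

We attach the randomness to the nodes. Each node $x$ has a stack of independent \textit{cards}. The $n$-th card shows the duration of the $n$-th service at $x$, and the direction $\sigma\in V\cup\{\mathrm{out}\}$ taken after it. A \textit{schedule} $\alpha$ is a finite collection of pairs $(y,u)$, each meaning an arrival from outside to $y$ at time $u\geq0$. We also allow the server $x$ to stay closed until some time $r_{x}\geq0$.

The cards, $\alpha$ and $r$ determine the evolution. Let $A_{x}(t)$, $I_{x}(t)$ and $D_{x}(t)$ be the numbers of scheduled arrivals, of all arrivals and of departures at $x$ during $[0,t]$, so that $Q_{x}=I_{x}-D_{x}$. Any state of the network can be written in these terms. Indeed, a service in progress with residual time $r_{x}$ amounts to closing $x$ until $r_{x}$, and scheduling an arrival at the next node of that customer at time $r_{x}$.

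The event $\{D_{y}(t)\geq n\}$ does not depend on the direction shown on the $n$-th card at $y$. Hence $\E I=\E A+(\E D)P$, and
\begin{equation}
\E U_{x}(t)=\sum_{y}\E A_{y}(t)\,G(y,x)-\E D_{x}(t). \label{bal}
\end{equation}

The next lemma is a form of the monotonicity of Jackson-type networks \cite{SY}, \cite{BF}. The device of putting whole routes on top of the stacks is taken from Baccelli and Foss \cite{BF}.

\begin{lemma}
\label{comp} Consider two systems, $(\alpha,r)$ and $(\alpha^{+},r^{+})$. Let the stacks of the second be obtained from those of the first by putting $v_{x}$ extra cards on top at each $x$, and possibly by increasing some service times. Let $k_{x}$ be the number of extra cards, at all nodes, which point to $x$, and let $d_{x}$ be the total duration of the extra cards at $x$. If for all $x$ and $t$
\[
A_{x}^{+}(t)+k_{x}\leq A_{x}(t)+v_{x},\qquad r_{x}^{+}+d_{x}\geq r_{x},
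\]
then $D_{x}^{+}(t)\leq D_{x}(t)+v_{x}$ and $I_{x}^{+}(t)\leq I_{x}(t)+v_{x}$ for all $x$ and $t$.
\end{lemma}

\begin{proof}
If the inequalities for $D$ hold at some moment, then so do those for $I$, by counting the cards. Suppose the former fail. Take the earliest departure in the second system, with number $v_{x}+n$ at some node $x$, $n\geq1$, which strictly precedes the $n$-th departure from $x$ in the first system. Let $s$ be the beginning of this service. At time $s$ all the inequalities still hold. Therefore $I_{x}(s)\geq n$ and $D_{x}(s)\geq n-1$, while $s\geq r_{x}^{+}+d_{x}\geq r_{x}$. So in the first system the $n$-th service at $x$ begins by the time $s$, and it lasts no longer. This is a contradiction.
\end{proof}

For $v=0$ the lemma says that more or earlier arrivals, earlier openings and shorter services can only increase $D$ and $I$.

Extra cards will come from \textit{ghosts}. A ghost born at $y$ is an independent route of a single customer from $y$ to the exit, with its service times. We put its cards on top of the stacks of the visited nodes, in the order of the visits, and add its arrival at $y$ to the schedule. The first condition of Lemma \ref{comp} then holds, and $\E v_{x}=G(y,x)$. \textit{The new stacks have the same law as the old ones.} Indeed, if a lone customer travels by reading the stacks, then the cards he leaves unread are again independent stacks, independent of his route. Several ghosts are added one after another.

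Fix $x$ and $t$. Put $H(\alpha,r)=\E D_{x}(t)$, and
\[
R_{y}(u)=G(y,x)-\left[H(\alpha+(y,u),r)-H(\alpha,r)\right].
\]
By (\ref{bal}), for $u\leq t$ this is the function from the Introduction.

\begin{lemma}
\label{aver} For all $\alpha$ and $r$ the following holds.

\begin{enumerate}
\item[(a)] The relations (\ref{R}) are valid.

\item[(b)] $\sum_{y}R_{y}(0)\leq K^{2}\sum_{y}a_{y}R_{y}(0)$.

\item[(c)] Changing $r_{y}$ from $0$ to $s$ decreases $H$ by at most $C(1+s)G(y,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{comp} with $v=0$, the difference in the square brackets is non-negative and non-increasing in $u$. If we treat the new customer as a ghost, the same lemma bounds it by $\E v_{x}=G(y,x)$.

(b) Put one independent card, with direction $\sigma$, on top at $y$. Apply Lemma \ref{comp} to the schedules $\alpha+(\sigma,0)$ and $\alpha^{+}=\alpha+(y,0)$, where $(\mathrm{out},0)$ means no arrival. Since $G=\mathrm{Id}+PG$, taking expectations gives $f_{y}:=R_{y}(0)-\sum_{z}p_{yz}R_{z}(0)\geq0$. Thus $R(0)=Gf$, and
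\[
\sum_{y}R_{y}(0)=\sum_{z}w_{z}f_{z}\leq K^{2}\sum_{z}\lambda_{z}f_{z}=K^{2}\sum_{y}a_{y}R_{y}(0).
\]

(c) Let $r'$ be the changed vector. By the Chebyshev inequality there is $n\leq C(1+s)$ such that $n$ services at $y$ last at least $s$ with probability at least $\frac{1}{2}$. Add to $(\alpha,r)$ the $n$ ghosts born at $y$ at time $0$, and denote the new schedule by $\alpha^{+}$. Compare this system with $(\alpha,r')$ if $d_{y}\geq s$, and with $(\alpha,r)$ otherwise. The ghosts are independent of the old stacks, so
\[
H(\alpha,r)\leq H(\alpha^{+},r)\leq nG(y,x)+H(\alpha,r)-\tfrac{1}{2}\left[H(\alpha,r)-H(\alpha,r')\right],
\]
which gives (c).
\end{proof}

We will use three standard facts about a Poisson process $\alpha$ of finite intensity $\mu$, and a function $f$ with bounded differences $\nabla_{\xi}f=f(\alpha+\xi)-f(\alpha)$; see \cite{LP}, Chapters 4, 18 and 19. The derivative of $\E f$, as $\mu$ varies in a direction $\mu'$, equals $\int\E\nabla_{\xi}f\,d\mu'$. Further,
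\begin{equation}
\E\left[(\alpha(B)-\mu(B))f\right]=\int_{B}\E\nabla_{\xi}f\,d\mu,\qquad\mathrm{Var}\,f\leq\int\E(\nabla_{\xi}f)^{2}\,d\mu. \label{poi}
\end{equation}
We write $\bar{R}_{y}(u)$ for the mean of $R_{y}(u)$ over a Poisson schedule.

\medskip
{\small The link with (\ref{av}), which is not needed below, is as follows. Let the input rates $a_{y}(u)$ be smooth and vanish for $u\leq0$. To shift $t$ is the same as to shift the rates, so $\frac{d}{dt}\E U_{x}(t)=\sum_{y}\int_{-\infty}^{t}a_{y}'(u)\bar{R}_{y}(u)\,du$. Together with (\ref{bal}) this shows that the output rate at $x$ equals $\sum_{y}\int a_{y}(u)\,d\bar{R}_{y}(u)$. Here $d\bar{R}_{y}$ is a positive measure on $(-\infty,t]$ of total mass $G(y,x)$. For a single server it is the kernel of (\ref{av}).}
\medskip

\begin{lemma}
\label{sand} Run the network from a fixed state, with the same cards and four random schedules. Suppose that outside an event of probability $\varepsilon$ both $A$ and $A'$ lie between $\underline{A}$ and $\overline{A}$ on $[0,t]$. Suppose that $\underline{A}$ and $\overline{A}$ are independent of the cards, and that, in law, $\overline{A}$ is obtained from $\underline{A}$ by adding on average at most $j_{y}$ customers at each $y$. Then $Q(t)$ and $Q'(t)$ differ on $S$ with probability at most $\varepsilon+2\sum_{y}j_{y}g_{S}(y)$.
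\end{lemma}

\begin{proof}
By Lemma \ref{aver}(a), $\E(\overline{D}_{x}-\underline{D}_{x})\leq(jG)_{x}$ at time $t$. Hence also $\E(\overline{I}_{x}-\underline{I}_{x})\leq j_{x}+(jGP)_{x}=(jG)_{x}$. We always take $\underline{A}\leq\overline{A}$, so these differences are non-negative integers. If they vanish for all $x\in S$ and the schedules are ordered as stated, then $Q=Q'$ on $S$ by Lemma \ref{comp}.
\end{proof}

The middle schedules $A$ and $A'$ may depend on the cards. This will let us ignore the feedback through the rest of the network.

\subsection{Forgetting the initial state}

Denote by $F_{x}(t,\theta,\kappa)$ the value of $\E U_{x}(t)$ when the inputs are $\kappa a_{y}$, and the empty nodes receive at time $0$ independent Poisson numbers of customers with mean $\theta$. Let $Q^{0}$ be the process started from the empty state, and put $F_{x}(t)=F_{x}(t,0,1)$.

Take an $L$-bounded initial state and define
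\[
e_{x}(t)=\E U_{x}(t)-F_{x}(t).
\]
Treat all the initial customers as ghosts, and at each non-empty node replace the duration on the top card by the residual time. This couples $Q$ with $Q^{0}$. By Lemma \ref{comp},
\[
Q_{x}-Q_{x}^{0}=(D_{x}^{0}+v_{x}-D_{x})-(I_{x}^{0}+v_{x}-I_{x})
\]
is a difference of two non-negative integers. By (\ref{bal}) their means are $e_{x}$ and $(eP)_{x}$. Therefore $e\geq0$, and
\begin{equation}
\Pr\{Q_{x}(t)\neq Q_{x}^{0}(t)\}\leq e_{x}(t)+\sum_{z}e_{z}(t)\,p_{zx}. \label{tv}
\end{equation}
The inequality $e\geq0$ and the Markov property show also that $F_{x}(t,0,\kappa)$ is non-decreasing in $t$. By (\ref{R}) it is non-decreasing in $\kappa$.

\begin{lemma}
\label{dom} For an $L$-bounded initial state and every $\theta\geq1$
\[
\E U_{x}(t)\leq F_{x}(t,\theta,1)+CL^{p}\theta^{1-p}.
\]
\end{lemma}

\begin{proof}
Condition on the initial queues $\xi$ and residual times $r$, and put $\zeta_{y}=1+\xi_{y}+r_{y}$. Let $\Psi(\xi,r)$ be the mean of $U_{x}(t)$ in the system where $y$ is closed until $r_{y}$, and then has $\xi_{y}$ initial customers to serve in full. This only lengthens the first services, so $\E U_{x}(t)\leq\Psi(\xi,r)$.

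Draw independent Poisson numbers $N_{y}$ with mean $\theta$. Put $\xi_{y}'=\min(\xi_{y},N_{y})$, and draw $N_{y}-\xi_{y}'$ ghosts born at $y$ at time $0$. Put $r_{y}'=r_{y}$ if $d_{y}\geq r_{y}$, and $r_{y}'=0$ otherwise. Lemma \ref{comp} with $r^{+}=0$, and (\ref{bal}), give $F_{x}(t,\theta,1)\geq\E\Psi(\xi',r')$. Call $y$ bad if $(\xi_{y}',r_{y}')\neq(\xi_{y},r_{y})$. By Lemma \ref{aver}(a),(c),
\[
\Psi(\xi,r)-\Psi(\xi',r')\leq C\sum_{y\text{ bad}}\zeta_{y}\,G(y,x).
\]
Suppose $\zeta_{y}\leq\theta/(8K)$. By the Chebyshev inequality, with probability $1-C/\theta$ at least $\theta/4$ ghosts are born at $y$, and their first services last at least $\theta/(8K)$ in total. In that case $y$ is not bad. Hence, for any value of $\zeta_{y}$, the node $y$ is bad with probability at most $C\min(1,\zeta_{y}/\theta)\leq C(\zeta_{y}/\theta)^{p-1}$. It remains to use $\E\zeta_{y}^{p}\leq L^{p}$ and (\ref{A2}).
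\end{proof}

The initial Poisson customers can be removed in two ways. By Lemma \ref{aver}(a),(b),
\begin{equation}
\frac{\partial F_{x}}{\partial\theta}=\sum_{y}\bar{R}_{y}(0)\leq K^{2}\sum_{y}\frac{a_{y}}{t}\int_{0}^{t}\bar{R}_{y}(u)\,du=\frac{K^{2}}{t}\,\frac{\partial F_{x}}{\partial\kappa}. \label{diff}
\end{equation}
The first way is to integrate (\ref{diff}) along a segment, as is done for enhancements in percolation \cite{AG}. This gives
\begin{equation}
F_{x}(t,\theta,1)\leq F_{x}\left(t,0,1+K^{2}\theta/t\right). \label{spr}
\end{equation}
The second way is to hide each customer in the input flow. A similar use of Poisson fluctuations appears in \cite{M}. We put
\[
\omega_{x}(t)=\sum_{y}\min\left\{G(y,x),\,t^{-1/2}\right\},\qquad\beta=\frac{p-1}{p+1}.
\]

\begin{lemma}
\label{forget} For an $L$-bounded initial state and $t\geq1$ the above coupling satisfies
\[
\Pr\{Q_{x}(t)\neq Q_{x}^{0}(t)\}\leq CL^{p}\,\omega_{x}(t)^{\beta}.
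\]
\end{lemma}

\begin{proof}
Let $\kappa=1$, and let $N$ be the number of arrivals from outside to $y$ during $(0,t]$. By (\ref{poi}), the H\"{o}lder inequality and Lemma \ref{moment},
\[
\frac{a_{y}}{t}\int_{0}^{t}\bar{R}_{y}(u)\,du=\frac{1}{t}\,\E\left[(N-a_{y}t)\,U_{x}(t)\right]\leq C(1+\theta)\,t^{-1/2}.
\]
The same quantity is at most $KG(y,x)$. So $\partial F_{x}/\partial\theta\leq C(1+\theta)\,\omega_{x}(t)$ by (\ref{diff}), and Lemma \ref{dom} gives
\[
e_{x}(t)\leq CL^{p}\theta^{1-p}+C\theta^{2}\omega_{x}(t),\qquad\theta\geq1.
\]
Since $GP\leq G$ and $\sum_{z}p_{zx}\leq K$, we have $\sum_{z}\omega_{z}p_{zx}\leq K\omega_{x}$. Now we use (\ref{tv}) and take $\theta=(K/\omega_{x}(t))^{1/(p+1)}$.
\end{proof}

\subsection{The flows across the boundary}

We first show that a sum of many thin flows has an almost non-random intensity.

\begin{lemma}
\label{var} Let $0\leq c_{y}\leq\delta$ and $\sum_{y}c_{y}\leq K$. For the network started from the empty state, and for all $t,n\geq1$,
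\[
\mathrm{Var}\sum_{y}c_{y}D_{y}(t)\leq Ct\left(n\delta+e^{-n/K}\right).
\]
\end{lemma}

\begin{proof}
Denote the sum by $X$. Put $h_{z}=\sum_{y}G(z,y)c_{y}$ and $h_{\mathrm{out}}=0$. Then $c\leq h$, $Ph\leq h$ and $\sum_{z}h_{z}\leq K^{2}$. By (\ref{tail}), $h^{\ast}:=\max_{z}h_{z}\leq n\delta+K^{2}e^{-n/K}$.

Let $\alpha$ be the input during $[0,t]$. By (\ref{poi}) and Lemma \ref{aver}(a), the variance of $\E(X|\alpha)$ is at most $t\sum_{z}a_{z}h_{z}^{2}\leq Cth^{\ast}$.

Given $\alpha$, we open the cards one at a time, in the order in which the services begin, up to time $t$. Ties are broken by a fixed rule. Consider the martingale of the conditional expectations of $X$. Suppose a card $(\eta,\sigma)$ is opened at $z$, and compare the outcome with the one in which this customer simply disappears. The card closes $z$ for the time $\eta$, schedules one arrival at $\sigma$, and adds at most one departure at $z$. By Lemma \ref{aver}(a),(c) it changes the conditional expectation by at most $C(1+\eta)h_{z}+h_{\sigma}$. So the conditional variance of this step is at most
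\[
C\Big(h_{z}^{2}+\sum_{y}p_{zy}h_{y}^{2}\Big)\leq Ch^{\ast}h_{z}.
\]
The mean number of cards opened at $z$ is at most $\lambda_{z}t+1$, by (\ref{bal}). Summing over $z$ we again get $Cth^{\ast}$.
\end{proof}

Consider a partition $V=\Lambda\cup\Gamma\cup W$. For $x\in\Lambda$ put
\[
\mathcal{E}_{x}(\tau)=\Big(\sum_{y\in\Lambda}\min\{G(y,x),\tau^{-1/2}\}\Big)^{\beta}+\tau\sum_{y\in\Gamma}G(y,x).
\]
Let $Q^{\Lambda}$ be the queues in $\cN_{\Lambda}$, started from the empty state.

\begin{lemma}
\label{window} Let $S\subset\Lambda$, let $1\leq\tau\leq T$, and suppose that $\sum_{z\in\Lambda}p_{yz}\leq\delta$ for all $y\in W$. Then
\[
\frac{1}{T}\int_{T}^{2T}\Vert Q^{0}(t)-Q^{\Lambda}(\tau)\Vert_{S}\,dt\leq C\sum_{x\in S}\left(\mathcal{E}_{x}(\tau)+\frac{\tau}{T}\right)+\phi(\delta).
\]
The function $\phi$ depends only on $K,q,T$ and an upper bound for $|\Lambda|$, and $\phi(\delta)\rightarrow0$ as $\delta\rightarrow0$. If $W$ is empty, this term is absent.
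\end{lemma}

\begin{proof}
Fix $t\in[T,2T]$ and put $t_{0}=t-\tau$. During $[t_{0},t]$ we regard $\Lambda$ as a separate network. It gets its own Poisson input, the customers from $\Gamma$, and the customers from $W$. We will enclose the last two flows between schedules independent of the cards in $\Lambda$.

\textit{The flow from }$\Gamma$. At $y\in\Gamma$ take the card in service at time $t_{0}$, if any, and as many subsequent cards as fit into the total duration $\tau$. All the departures from $y$ during $(t_{0},t]$ use these cards. Their mean number is at most $C\tau$, see (\ref{ren}) below. For each of them which points to a node $z\in\Lambda$ we schedule an arrival at $z$ at time $t_{0}$. This is the upper schedule, and the lower one is empty.

\textit{The flow from }$W$. We use a time change by the compensator, as in \cite{Br}. Let $\Pi_{z}$, $z\in\Lambda$, be new independent Poisson processes of rate one, and put
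\[
J_{z}(u)=\sum_{y\in W}p_{yz}\left[D_{y}(t_{0}+u)-D_{y}(t_{0})\right].
\]
We process the departures from $W$ one at a time. A departure from $y$ advances each clock $J_{z}$ by $p_{yz}$. The corresponding increments of the processes $\Pi_{z}$ are fresh Poisson variables with means $p_{yz}$. Put $s_{y}=\sum_{z\in\Lambda}p_{yz}$. Using these increments and auxiliary randomness, we generate the direction $\sigma$, with its correct law, so that $(\mathbf{1}_{\sigma=z})_{z\in\Lambda}$ differs from the vector of increments with probability at most $s_{y}^{2}\leq\delta s_{y}$. Hence, outside an event of probability $C\delta\tau|\Lambda|$, the number of arrivals from $W$ to $z$ during $(t_{0},t_{0}+u]$ equals $\Pi_{z}(J_{z}(u))$ for all $z$ and all $u\leq\tau$.

By (\ref{bal}) we have $\E D_{y}(s)=\lambda_{y}s-F_{y}(s)$, where $F_{y}$ is non-decreasing and $0\leq F_{y}\leq C$. Put
\[
\ell_{z}=\sum_{y\in W}\lambda_{y}p_{yz}\leq K,\qquad\chi_{z}(t)=\sum_{y\in W}p_{yz}\left[F_{y}(t)-F_{y}(t-\tau)\right].
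\]
Then $|\E J_{z}(u)-\ell_{z}u|\leq\chi_{z}(t)$ for $u\leq\tau$, and $\int_{T}^{2T}\chi_{z}(t)\,dt\leq C\tau$. Take $\varepsilon>0$ and put $\varepsilon_{z}=\chi_{z}(t)+\varepsilon$. We apply Lemma \ref{var} at the points of a grid in $[t_{0},t]$ of mesh $\varepsilon/(2K)$; for times below $1$ its bound for $t=1$ holds, by the same proof. Since $J_{z}$ is monotone, we get
\[
|J_{z}(u)-\ell_{z}u|\leq\varepsilon_{z}\quad\text{for all }z\in\Lambda,\ u\leq\tau,
\]
outside an event whose probability tends to zero with $\delta$, for fixed $\varepsilon$, $T$ and $|\Lambda|$. So the lower schedule is $\Pi_{z}((\ell_{z}u-\varepsilon_{z})^{+})$, and the upper one is $\Pi_{z}(\ell_{z}u+\varepsilon_{z})$. In law, the second is obtained from the first by adding on average at most $2\varepsilon_{z}$ customers.

\textit{The comparison.} Let $A'$ consist of the own input of $\Lambda$, of the flows $\Pi_{z}(\ell_{z}u)$, and of independent Poisson flows with rates $\sum_{y\in\Gamma}\lambda_{y}p_{yz}$. We add these last flows to the upper schedule as well. Then $A'$ is exactly the input of $\cN_{\Lambda}$. Conditionally on the past of $t_{0}$, Lemma \ref{sand} applies with
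\[
j_{z}=2\varepsilon_{z}+C\tau\sum_{y\in\Gamma}p_{yz}.
\]
Since $PG\leq G$, the average of $\sum_{z}j_{z}G(z,x)$ over $t$ is at most
\[
C\Big(\varepsilon+\frac{\tau}{T}+\tau\sum_{y\in\Gamma}G(y,x)\Big).
\]
Finally, the state at time $t_{0}$ is $C$-bounded. By Lemma \ref{forget}, applied to $\cN_{\Lambda}$, we can replace it by the empty state at the cost of the first term of $\mathcal{E}_{x}(\tau)$. We obtain $\phi$ by letting $\varepsilon$ go to zero slowly enough with $\delta$. If $W$ is empty, there are no exceptional events, and we take $\varepsilon=0$.
\end{proof}

\subsection{Networks of bounded degree}

\begin{proof}[Proof of Theorem \ref{T3}]
At most $(\Delta+1)^{n}$ nodes lead to $x$ in at most $n$ steps. By (\ref{tail}), the sum of $G(y,x)$ over all the other nodes $y$ is at most $Ke^{-n/K}$. So
\[
\omega_{x}(t)\leq(\Delta+1)^{n}t^{-1/2}+Ke^{-n/K}.
\]
Taking for $n$ a small multiple of $\log t$, we see that $\omega_{x}(t)$ decays like a power of $t$. The first claim follows from Lemma \ref{forget}, applied to the given initial state and to $\pi$.

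For the second claim we use Lemma \ref{window} with $\Gamma=V\setminus\Lambda$, and let $T\rightarrow\infty$. Together with Lemma \ref{forget} for $\cN_{\Lambda}$ it gives
\[
\Vert\pi-\pi^{\Lambda}\Vert_{S}\leq C\sum_{x\in S}\left(\omega_{x}(\tau)^{\beta}+\tau e^{-n/K}\right).
\]
It remains to put $\tau=e^{n/(2K)}$.
\end{proof}

\subsection{Networks of arbitrary degree}

Without a bound on the degree, $\omega_{x}(t)$ need not be small: the mass of $G(\cdot,x)$ can be spread over very many nodes. We will put these nodes into $W$. The thresholds are chosen by the next lemma.

\begin{lemma}
\label{scales} Let $\nu_{k}$ be measures on $[0,M]$ with bounded total masses. There is a subsequence with the following property. For every $\varepsilon>0$ there exist $\tau\geq1$ and $\delta_{1}\in(0,1]$ such that, for each $\delta_{2}\in(0,\delta_{1})$ and all large $k$,
\[
\int_{[\delta_{1},M]}\min\left\{1,\tau^{-1/2}/u\right\}\nu_{k}(du)\leq\varepsilon,\qquad\tau\,\nu_{k}([\delta_{2},\delta_{1}])\leq\varepsilon.
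\]
\end{lemma}

\begin{proof}
Let $\nu_{k}\rightarrow\nu$ weakly. By dominated convergence we can choose $\tau$ so that the $\nu$-integral of the above function over $(0,M]$ is less than $\varepsilon$. Then we choose $\delta_{1}$ with $\tau\nu((0,\delta_{1}])<\varepsilon$. Both left-hand sides are upper semicontinuous functions of the measure.
\end{proof}

Given $S$ and $0<\delta_{2}<\delta_{1}\leq1$, we use the partition
\begin{equation}
\Lambda=\{g_{S}\geq\delta_{1}\},\qquad\Gamma=\{\delta_{2}\leq g_{S}<\delta_{1}\},\qquad W=\{g_{S}<\delta_{2}\}. \label{part}
\end{equation}
Here $S\subset\Lambda$ and $|\Lambda|\leq K|S|/\delta_{1}$. Since $Pg_{S}\leq g_{S}$, Lemma \ref{window} applies with $\delta=\delta_{2}/\delta_{1}$.

\medskip
\begin{proof}[Proof of Theorem \ref{T2}]
In view of (\ref{tv}), applied to the given state and to $\pi$, it is enough to show that $e_{x}(t)\rightarrow0$ uniformly over admissible networks, nodes and $L$-bounded states. Take a sequence of such triples, and times $t_{k}\rightarrow\infty$. We will find a subsequence along which $e_{x}(t_{k})\rightarrow0$. The index $k$ is mostly omitted.

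Apply Lemma \ref{scales} to the measures $\nu_{k}$ which, for each pair $y,z$, put the mass $G(y,z)G(z,x)$ at the point $G(y,z)$. Their total masses are at most $K^{2}$. Fix $\varepsilon\leq1/(2K)$, and take the corresponding $\tau$ and $\delta_{1}$. Put $\kappa=1+\varepsilon/\tau$. The network with the inputs $\kappa a$ is admissible with the constant $2K$. Now choose $\theta\geq1$, then $T$, and then $\delta_{2}$, so that
\[
\theta^{1-p}\leq\varepsilon,\qquad K^{2}\theta/T\leq\varepsilon/\tau,\qquad\phi(\delta_{2}/\delta_{1})\leq\varepsilon.
\]
In particular $\tau/T\leq\varepsilon$. None of these numbers depends on $k$.

Let $t_{k}\geq2T$. The state at time $t_{k}-T$ is $CL$-bounded. By Lemma \ref{dom} and (\ref{spr}), $\E U_{x}(t_{k})\leq F_{x}(T,0,\kappa)+CL^{p}\varepsilon$. The monotonicity in $t$ then gives
\begin{equation}
e_{x}(t_{k})\leq CL^{p}\varepsilon+\frac{1}{T}\int_{T}^{2T}\left[F_{x}(t,0,\kappa)-F_{x}(t,0,1)\right]dt. \label{gap}
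\end{equation}

Let $\rho_{z}(t)$ be the total variation distance between the laws of $Q_{z}^{0}(t)$ for the inputs $a$ and $\kappa a$. For each $z$ we apply Lemma \ref{window} to both networks, with $S=\{z\}$ and the partition (\ref{part}). By Lemma \ref{sand} the two laws of $Q_{z}^{\Lambda}(\tau)$ differ by at most $2(\kappa-1)\tau\lambda_{z}\leq C\varepsilon$. Hence
\[
\frac{1}{T}\int_{T}^{2T}\rho_{z}(t)\,dt\leq C\left(\mathcal{E}_{z}(\tau)+\varepsilon\right).
\]
By the choice of $\nu_{k}$ and the Jensen inequality, $\sum_{z}\mathcal{E}_{z}(\tau)G(z,x)\leq C\varepsilon^{\beta}$ for large $k$. By Lemma \ref{moment} and the H\"{o}lder inequality, the two means of $Q_{z}^{0}(t)$ differ by at most $C\rho_{z}(t)^{1-1/p}$. We multiply this bound by $G(z,x)$, sum over $z$, average over $t$, and use the Jensen inequality again. The last term of (\ref{gap}) turns out to be at most $C\varepsilon^{\beta(1-1/p)}$ for large $k$. Since $\varepsilon$ is arbitrary, $e_{x}(t_{k})\rightarrow0$.
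\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take admissible networks $\cN_{k}$, sets $S_{k}$ with $|S_{k}|\leq n$, and sets $\Lambda_{k}'\supset\{g_{S_{k}}\geq1/k\}$. It is enough to show that $\Vert\pi-\pi^{\Lambda'}\Vert_{S}\rightarrow0$ along a subsequence.

Apply Lemma \ref{scales} to the measures which, for each $y$, put the mass $g_{S}(y)$ at the point $g_{S}(y)$. Fix $\varepsilon\in(0,1)$, and take $\tau$ and $\delta_{1}$. By Theorem \ref{T2} there is $T\geq\tau/\varepsilon$ such that $\varepsilon_{1}(t)\leq\varepsilon$ for all $t\geq T$. Choose $\delta_{2}$ with $\phi(\delta_{2}/\delta_{1})\leq\varepsilon$.

For large $k$ the sets $\Lambda$ and $\Gamma$ from (\ref{part}) lie in $\Lambda'$, and $\mathcal{E}_{x}(\tau)\leq2\varepsilon^{\beta}$ for $x\in S$. We use Lemma \ref{window} twice: for $\cN$, and for $\cN_{\Lambda'}$ with the partition $\Lambda,\Gamma,W\cap\Lambda'$. The matrix $G$ of the second network is smaller, so the same bound holds for it. Cutting $\Lambda$ out of either network gives the same $\cN_{\Lambda}$. Therefore both $\pi$ and $\pi^{\Lambda'}$ are, on $S$, within $Cn\varepsilon^{\beta}$ of the law of $Q^{\Lambda}(\tau)$.
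\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let only the nodes of $\Lambda_{k}$ work, with the same cards for all $k$. By Lemma \ref{comp} the integers $D_{x}(t)$ and $I_{x}(t)$ are non-decreasing in $k$. By (\ref{bal}) their means are at most $K(L+t)$. So they stabilize, which defines $Q(t)$.

The $k$-th system differs from $\cN_{\Lambda_{k}}$ only by the Poisson flows on the boundary. By Lemma \ref{sand} these flows change the queues on $S$ at time $t$ with probability at most $2Kt\sum_{y\notin\Lambda_{k}}g_{S}(y)$, which tends to zero. Theorem \ref{T2} now gives
\[
\limsup_{k\rightarrow\infty}\Vert Q(t)-\pi^{\Lambda_{k}}\Vert_{S}\leq|S|\,\varepsilon_{L}(t).
\]
Since $t$ is arbitrary, $\pi^{\Lambda_{k}}$ is a Cauchy sequence on every finite $S$, and its limit satisfies the required estimate.
\end{proof}

\subsection{\label{mom}The a priori estimate}

\begin{proof}[Proof of Lemma \ref{moment}]
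By (\ref{A1}) and the Paley--Zygmund inequality, $\Pr\{\eta_{y}>1/(2K)\}\geq1/C$. Comparing with a renewal process, we see that the number $n_{y}$ of services which begin or end at $y$ during a given interval of length $\ell\geq1$ satisfies
\begin{equation}
\Vert n_{y}\Vert_{L^{q}}\leq C\ell, \label{ren}
\end{equation}
even if the server is never idle.

An arrival from outside to $y$ adds $G(y,x)$ to $U_{x}$. A departure from $y$ in the direction $\sigma$ adds $[G(\sigma,x)-(PG)(y,x)]-\mathbf{1}_{y=x}$, where $G(\mathrm{out},x)=0$. So
\[
U_{x}(t)=U_{x}(0)+\lambda_{x}t-D_{x}(t)+Z_{x}'(t),
\]
where $Z_{x}'$ is the sum of a compensated Poisson process and of the martingale formed by the square brackets. Their jumps are at most $K$. Over an interval of length $\ell$ their conditional variances add up to at most $K\lambda_{x}\ell+K\sum_{y}n_{y}G(y,x)$. Let $Z_{x}''(t)$ be the sum of $\eta/m_{x}-1$ over the new services begun at $x$ by the time $t$, and put $Z_{x}=Z_{x}'+Z_{x}''$.

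The Burkholder--Rosenthal inequality \cite{Bu} bounds the $L^{q}$ norm of the maximum of a martingale, up to a constant, by the $L^{q}$ norms of its largest jump and of the square root of the sum of its conditional variances. With (\ref{ren}) and (\ref{A2}) it shows that the oscillation of $Z_{x}$ over an interval of length $\ell\geq1$ has $L^{q}$ norm at most $C\sqrt{\ell}$.

Fix $t$, put $c=K^{-3}$, and define
\[
Y_{x}=1+Q_{x}(0)+Kr_{x}(0)+\sup_{0\leq s\leq u\leq t}\left[Z_{x}(u)-Z_{x}(s-)-c(t-s)\right]^{+}.
\]
We have $\E[(X-b)^{+}]^{p}\leq b^{p-q}\E X^{q}$ for $X\geq0$ and $b>0$. So the part of the supremum with $2^{j-1}\leq t-s<2^{j}$ has $p$-th moment at most $C2^{j(p-q/2)}$. Summing the norms over $j$, and adding the part with $t-s<1$, we get $\Vert Y_{x}\Vert_{L^{p}}\leq CL$.

Suppose $x$ is busy at time $u\leq t$. Let $s\geq0$ be the beginning of this busy period; for $s=0$ the symbol $s-$ refers to the initial state. Since $U=Q+UP$, we have $U_{x}(s-)\leq Q_{x}(0)+\sum_{z}U_{z}(s-)p_{zx}$. The services cover $[s,u]$, so the number of departures from $x$ during $[s,u]$ is at least
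\[
\frac{u-s-r_{x}(0)}{m_{x}}-\left[Z_{x}''(u)-Z_{x}''(s-)\right]-1.
\]
Also $1/m_{x}-\lambda_{x}\geq K^{-2}\geq cw_{x}$. Using $w=1+wP$, we obtain
\[
U_{x}(u)-cw_{x}(t-u)\leq\sum_{z}\left[U_{z}(s-)-cw_{z}(t-s)\right]p_{zx}+Y_{x}.
\]
If $x$ is empty at time $u$, the same inequality holds with $u$ in place of $s$ and $s-$. Hence $M_{x}=\sup_{u\leq t}[U_{x}(u)-cw_{x}(t-u)]$ satisfies $M\leq MP+Y$. It follows that $U_{x}(t)\leq M_{x}\leq\sum_{y}Y_{y}G(y,x)$, and so $\Vert Q_{x}(t)\Vert_{L^{p}}\leq\Vert U_{x}(t)\Vert_{L^{p}}\leq CL$.

A new service of duration $\eta$, begun during $(t-j-1,t-j]$, has the residual time at most $(\eta-j)^{+}$ at time $t$. By (\ref{ren}),
\[
\E r_{x}(t)^{p}\leq L^{p}+C\sum_{j\geq0}\E\left[(\eta_{x}-j)^{+}\right]^{p}\leq L^{p}+C,
\]
because $p+1<q$. The claim about $\pi$ follows from the Fatou lemma.
\end{proof}

\section{The limits of the Hypothesis}

The cut does have to be made at a distance. Take two servers in series, with unit service times and a Poisson input of rate $\frac{1}{2}$. The second server never holds more than one customer, while the $M/D/1$ queue with the same input rate does.

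The condition (\ref{A2}) cannot be dropped from Theorem \ref{T2}. Put $n$ such servers in series. Then (\ref{A1}) holds uniformly in $n$. But if the network starts empty, the last node stays empty up to the time $n-1$, whereas in the stationary state it is busy with probability $\frac{1}{2}$.

The assumption of a single class of customers enters through Lemma \ref{comp}. It allows the service times and the directions to be attached to the nodes. With several classes this is not possible, and the coherent states of \cite{RSV2} show how different the behavior can be.

Our results do not cover closed networks, or open networks with unboundedly long routes. There the total influence $\sum_{y}G(y,x)$ of the remote nodes is unbounded, and it must be controlled by cancellations which (\ref{R}) does not see. We conjecture that the Poisson Hypothesis at a distance still holds for closed networks of identical servers on random regular directed graphs, with the rate of the Poisson flows determined by the number of customers per node.

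\end{document}
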